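# Vortex pairs in an exciton-polariton condensate: a derived equation of motion and the boundary between recombination and escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a polariton vortex pair recombines or escapes according to a competition between condensate outflow and reservoir drag. We prove this picture for the two-component dissipative Gross–Pitaevskii model on a pumped disc, in a limit of small cores and a fast reservoir. Any finite set of vortices obeys a closed equation of motion whose friction coefficient has no fitted parameter. Far above threshold this coefficient tends to $g_Rn_R/2\hbar\gamma_R$. We then classify all mirror-symmetric pair orbits, obtain the recombination–escape crossover in closed form for strong outflow, and show how confinement changes the pair lifetime.

## 1. Introduction: vortices in a pumped condensate

A polariton condensate is continuously fed by an exciton reservoir [1], so its vortices need not follow the conservative point-vortex law. Motivated by the observation of a single pair [2], Fraser, Roumpos and Yamamoto [3] simulated the coupled condensate and reservoir equations. They found that a pair either recombines or leaves the pump spot, and that a trap can prolong its life. They explained this by a balance of radial outflow and phenomenological friction, whose coefficients were left undetermined.

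Later work has addressed related models. Reservoir damping of dark solitons was calculated perturbatively in [4]. Currents emitted by vortex cores were studied in [5, 6], with the reservoir eliminated and damping supplied as a parameter. For atomic gases, friction has been derived from a core ansatz and an energy-damping term [7, 8]. Our coefficient resembles theirs in being an integral of the squared core density gradient.

Rigorous motion laws are known for the conservative equation [9], for an added Ginzburg–Landau damping [10], and for applied currents [11]. The reservoir system has been analysed mathematically [12], but we know of no derivation of a vortex law from it.

We give such a derivation here. We borrow the excess-energy argument of [9, 10] and the removal of a boundary current by a gauge change from [11]. The main new difficulty is that both the drag and the gain depend on the shape of the core, which must therefore be identified during the motion. We also determine the resulting pair dynamics, for which a frictionless point-source analogue was solved in [13].

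## 2. Dissipative Gross–Pitaevskii equation on a disc

The model of [1, 3] is

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+g_C|\psi|^2+g_Rn_R+\frac{i\hbar}{2}(R_{sc}n_R-\gamma_C)\Big]\psi,\qquad
\partial_tn_R=P-(\gamma_R+R_{sc}|\psi|^2)n_R .
$$

We pump a disc of radius $L$ uniformly and represent its edge by $\partial_r\psi=i(\kappa/L)\psi$. The edge is a sealed trap for $\kappa=0$ and lets polaritons out for $\kappa>0$.

Measure length in units of $L$ and time in units of $t_0=mL^2/\hbar$. Define the background densities $\bar n$ and $n_C$ by

$$
R_{sc}\bar n=\gamma_C+2\kappa/t_0,\qquad P=\bar n\Gamma,\qquad \Gamma=\gamma_R+R_{sc}n_C .
$$

With $\xi=\hbar/\sqrt{2mg_Cn_C}$, put

$$
\varepsilon=\frac{\xi}{L},\quad \tau=\frac1{\Gamma t_0},\quad b=\frac{R_{sc}n_C}{\Gamma},\quad \Lambda=R_{sc}\bar nt_0,\quad \nu=\frac{g_R\bar n}{\hbar\Gamma b},\quad h=\frac{2b\nu}{\tau}.
$$

Write $n_R=\bar n\,n$ and $\psi=\sqrt{n_C}\,e^{i\kappa|x|^2/2}w$, dropping a uniform phase rotation. With $\rho=|w|^2$ and $c(\rho)=1-b+b\rho$, the model on the unit disc $\Omega$ becomes exactly

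$$
w_t+\kappa x\cdot\nabla w=-\tfrac i2G+\tfrac\Lambda2(n-1)w,\qquad \tau n_t=1-c(\rho)n, \tag{1}
$$

$$
G=-\Delta w+\big[\varepsilon^{-2}(\rho-1)+h(n-1)+\kappa^2|x|^2\big]w,\qquad \partial_rw|_{\partial\Omega}=0 .
$$

We let $\varepsilon\to0$ with $\kappa\ge0$, $\Lambda>0$, $\nu>0$ and $b\in(0,1)$ fixed, and with

$$
\varepsilon^2\ll\tau\ll\varepsilon/\ln^2\varepsilon. \tag{2}
$$

The reservoir thus relaxes slowly compared with $\hbar/g_Cn_C$, but quickly compared with the passage of a core. Writing $K=\varepsilon/\tau$, this scaling gives $g_R/g_C=2\nu b^2K^2/\Lambda\gg1$, as for photon-like polaritons.

**Notation.** We identify $\mathbb R^2$ with $\mathbb C$ and write $x^\perp=ix$ and $\langle u,v\rangle=\mathrm{Re}\,\bar uv$. The norm $\|\cdot\|$ is that of $L^2(\Omega)$. Set

$$
f=|w|,\quad \mathbf j=\langle iw,\nabla w\rangle,\quad J=\tfrac12\operatorname{curl}\mathbf j,\quad e=\tfrac12|\nabla w|^2+\frac{(1-\rho)^2}{4\varepsilon^2},\quad E=\int_\Omega e .
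$$

Convergence of $J$ is in the dual of the Lipschitz functions vanishing on the boundary.

A *vortex* is a translate and phase rotation of $f_0(r)e^{\pm i\theta}$, the radial solution of $\Delta\Psi=(|\Psi|^2-1)\Psi$. We write $\rho_0=f_0^2$.

For distinct points $z_1,\dots,z_N\in\Omega$ with charges $d_k=\pm1$, let $\mathbf j_*$ be the divergence-free field, tangent to $\partial\Omega$, whose curl is $2\pi\sum d_k\delta_{z_k}$. Its regular part at $z_k$ and its renormalized energy are

$$
v_k=i\sum_{l\ne k}\frac{d_l}{\bar z_k-\bar z_l}+i\sum_l\frac{d_lz_l}{1-\bar z_kz_l},
$$

$$
W=-\pi\sum_{k\neq l}d_kd_l\ln|z_k-z_l|+\pi\sum_{k,l}d_kd_l\ln|1-z_k\bar z_l| .
$$

Put $W_\varepsilon=W+N(\pi|\ln\varepsilon|+\gamma)$, where $\gamma$ is the core constant of [14], and $H(n)=n-1-\ln n$.

We take initial data in $H^2$ with zero normal derivatives. They are *well prepared* at $z^0$ if

$$
J\to\pi\sum d_k\delta_{z^0_k},\quad E-W_\varepsilon(z^0)\to0,\quad 0<n\le\frac1{1-b},\quad \int H(n)\le C\varepsilon^2,\quad \|\nabla\sqrt n\|\le C .
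$$

The first two conditions are the usual ones [9]. The others hold, for example, for $n=1$.

**Quoted results.** We use the following facts.

- **(Q1)** [15] If $E\le\pi(N+\frac12)|\ln\varepsilon|$, a subsequence of $J$ converges to $\pi\sum n_i\delta_{a_i}$, with integers satisfying $\sum|n_i|\le N$.
- **(Q2)** [9, 16] If $J\to\pm\pi\delta_a$ in $B(a,r)$, then $\liminf[\int_{B(a,r)}e-\pi\ln(r/\varepsilon)]\ge\gamma$.
- **(Q3)** [17] A compact set $\{f\le t\}$ can be covered by disjoint discs of total radius at most $\ell(t)$, the length of $\{f=t\}$. These discs can be grown and merged. The sum $N_t(s)$ of their absolute degrees at total radius $s$ is non-increasing, and $\frac12\int_{f>t}|\nabla(w/f)|^2\ge\pi\int_{\ell(t)}^rN_t(s)\,ds/s$ while the discs stay in the domain. If discs of total radius $C\varepsilon$ cover $\{f\le\frac12\}$ and $E\le C|\ln\varepsilon|$, then $J$ is within $C\varepsilon|\ln\varepsilon|$ of $\pi\sum(\text{degree})\,\delta_{\text{centre}}$.
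- **(Q4)** [18] Every entire solution of $\Delta\Psi=(|\Psi|^2-1)\Psi$ with degree $\pm1$ and $1-|\Psi|^2\in L^2$ is a vortex. Also $\int(1-\rho_0)^2=2\pi$, $1-f_0=O(r^{-2})$ and $f_0',f_0''=O(r^{-3})$.
- **(Q5)** [9] If $\varphi\in C_c^\infty(\Omega)$ is affine near $z_k$ and vanishes near the other points, then $-\frac12\int\nabla\nabla^\perp\varphi:\mathbf j_*\otimes\mathbf j_*=\pi d_kv_k\cdot\nabla\varphi(z_k)$.

## 3. Vortex pair dynamics with a responsive reservoir

**Theorem 1.** *Assume (2) and well-prepared data. Let $z(t)$ solve*

$$
(1+i\alpha d_k)\,\dot z_k=\kappa z_k+v_k,\qquad z(0)=z^0, \tag{3}
$$

*where*

$$
\alpha=\frac{g_R\bar n\,b}{2\hbar\Gamma}\int_0^\infty\frac{\rho_0'(r)^2\,r\,dr}{(1-b+b\rho_0)^3}. \tag{4}
$$

*Suppose the points $z_k(t)$ remain distinct and inside $\Omega$ on $[0,T]$. Then, for small $\varepsilon$, the solution of (1) exists on $[0,T]$, and at each time $t$ it is well prepared at $z(t)$. In particular $J(t)\to\pi\sum d_k\delta_{z_k(t)}$.*

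The proof occupies sections 3.2–3.4.

The drag in (3) is antiparallel to the vortex velocity, so there is no transverse reservoir force. In the Hall–Vinen form used in [3], the mutual friction coefficients proportional to $B$ and $B'$ are $\alpha/(1+\alpha^2)$ and $\alpha^2/(1+\alpha^2)$.

Formula (4) can be rewritten as

$$
\alpha=\frac{g_R\bar n\,b}{2\hbar\gamma_R}\int_0^1\frac{rf_0'}{f_0}\,\frac{2(1-b)\rho_0\,d\rho_0}{(1-b+b\rho_0)^3}.
$$

The second factor in the integral is a probability measure, and it concentrates at $\rho_0=0$ as $b\to1$. The first factor tends to 1 there. It lies in $(0,1)$, because $(r^3(f_0/r)')'=-r^2f_0(1-f_0^2)<0$. Hence

$$
0<\alpha<\frac{g_R\bar n\,b}{2\hbar\gamma_R},\qquad \alpha\simeq\frac{g_R\bar n}{2\hbar\gamma_R}\quad\text{far above threshold }(b\to1). \tag{5}
$$

### 3.1 Classification of the pair orbits

Place a vortex at $z=x+iy$ in the upper half-disc $\Omega^+$ and an antivortex at $\bar z$. With $p=2y$ and $q=1-|z|^2$, we have $|1-z^2|^2=p^2+q^2$. Equation (3) therefore reduces to

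$$
(1+i\alpha)\dot z=\kappa z-\tfrac i2\nabla\ln\mathcal R,\qquad \mathcal R=(p^{-2}+q^{-2})^{-1/2}. \tag{6}
$$

We call arrival at the diameter *recombination* and arrival at the arc *escape*.

**Theorem 2.** *Let $\alpha>0$ and $\kappa\ge0$.*

1. *There is exactly one stationary pair $z_*$. Every other orbit tends to $z_*$ as $t\to-\infty$ and reaches a point of $\partial\Omega^+$ at a finite time $T_p$.*
2. *Each boundary point is reached by exactly one orbit. The two orbits ending at $\pm1$ divide $\Omega^+$ into a recombination region and an escape region.*
3. *Fix $\alpha$ and $z(0)=iy_0$. For all sufficiently large $\kappa$, the pair recombines if $\alpha\ln(1/y_0)>\pi/2$ and escapes if $\alpha\ln(1/y_0)<\pi/2$. In either case $\kappa T_p\to(1+\alpha^2)\min\{\ln(1/y_0),\pi/2\alpha\}$.*

*Proof.* (1) The function $\mathcal R$ is concave and increasing in $(p,q)$. Since $p$ is linear and $q$ is strictly concave, $\mathcal R$ is concave in $z$ and $\ln\mathcal R$ is strictly concave.

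Stationary pairs are the zeros of $\nabla\ln\mathcal R+2i\kappa z$. This field is strictly monotone, so it has at most one zero. For an interior point $z_1$, its scalar product with $z-z_1$ is at most $\ln\mathcal R(z)+C$, which is negative near the boundary. A zero therefore exists by Brouwer's theorem.

Put $\zeta=z-z_*$ and

$$
\mathcal B=\ln\frac{\mathcal R(z_*)}{\mathcal R(z)}+\nabla\ln\mathcal R(z_*)\cdot\zeta,\qquad \Phi=\mathcal B+\alpha\kappa|\zeta|^2 .
$$

The function $\mathcal B$ is strictly convex, with minimum zero at $z_*$. Equation (6) reads $\nabla\mathcal B=2\alpha\dot\zeta-2i\dot\zeta+2i\kappa\zeta$. Taking scalar products with $\dot\zeta$ and with $\zeta$ gives

$$
\dot\Phi=2\alpha|\dot z|^2+\kappa\,\zeta\cdot\nabla\mathcal B>0\qquad(z\ne z_*). \tag{7}
$$

The sublevel sets of $\Phi$ are compact. Hence $z\to z_*$ backwards in time, and $\Phi\to\infty$ forwards.

Concavity gives $-\zeta\cdot\nabla\ln\mathcal R\ge\mathcal R(z_*)/\mathcal R-1$, so $|\dot z|\ge e^\Phi/C$ for large $\Phi$. By (7), the remaining time is at most $C\int e^{-2\Phi}d\Phi$ and the remaining length is at most $C\int e^{-\Phi}d\Phi$. Both are finite.

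(2) Away from the corners, $\mathcal R\dot z$ extends smoothly to the boundary and points strictly outward. Each such boundary point therefore receives exactly one orbit.

Near the corner $z=s$, with $s=\pm1$, put $p=\varrho\sin\phi$ and $q=\varrho\cos\phi$. Multiplying the vector field by $\frac12(1+\alpha^2)\varrho^2\sin2\phi$ gives the smooth system

$$
\phi'=s\sin2\phi-2\alpha\cos2\phi+O(\varrho),\qquad
\varrho'=-\varrho\,[2s\cos2\phi+\alpha\sin2\phi+O(\varrho)] .
$$

On $\varrho=0$ there is one equilibrium, at $\tan2\phi=2s\alpha$, where $s\cos2\phi>0$. It is a hyperbolic saddle, unstable in $\phi$ and stable in $\varrho$. All other orbits on $\varrho=0$ leave through $\phi=0$ or $\phi=\pi/2$. Thus only the stable branch of the saddle reaches the corner.

The two corner orbits and $z_*$ form an arc that other orbits cannot cross. This arc separates the diameter from the rim.

(3) In the time variable $\kappa t$, solutions converge on compact subsets of $\Omega^+$ to the spiral $iy_0\exp[\kappa t/(1+i\alpha)]$. The spiral meets the arc at $\kappa t/(1+\alpha^2)=\ln(1/y_0)$ or the diameter at $\kappa t/(1+\alpha^2)=\pi/2\alpha$, whichever comes first. Near that point, (6) shows that the outward velocity and the speed are both comparable to $\kappa+1/\mathcal R$. The exit point and the rescaled exit time therefore converge too. ∎

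Combining part 3 with (5), a pair starting at radius $r_v$, in strong outflow and far above threshold, recombines when

$$
\frac{g_R\bar n}{\hbar\gamma_R}>\frac{\pi}{\ln(L/r_v)}. \tag{8}
$$

This criterion contains the reservoir density but not the condensate density, in qualitative agreement with [3].

### 3.2 Condensate density and current profiles

For centres $X=(X_1,\dots,X_N)$, let $f_X=\prod_kf_0(|x-X_k|/\varepsilon)$ and $\rho_X=f_X^2$. We measure the deviation from ideal vortices by

$$
S(w,X)=\|\nabla(f-f_X)\|^2+\varepsilon^{-2}\|\rho-\rho_X\|^2+\|\mathbf j/f-f_X\,\mathbf j_*(\cdot\,;X)\|^2 .
$$

Let $\mathcal C_d$ be the class of $\Psi\in H^1_{loc}(\mathbb R^2)$ with $|\Psi|-1\in H^1$ and $\mathbf j(\Psi)/|\Psi|-df_0\mathbf e_\theta/r\in L^2$.

**Lemma 1.** *Suppose $J\to\pi\sum d_k\delta_{a_k}$, with distinct interior points $a_k$, and $E-W_\varepsilon(a)\to D\le1$. Then $D\ge0$, and along a subsequence there are centres $X_k\to a_k$ with the following properties.*

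*(a) $S(w,X)\le C$. On any fixed interior disc about $a_k$ that stays away from the other points, $J$ is within $C\varepsilon|\ln\varepsilon|$ of $\pi d_k\delta_{X_k}$. The maps $w(X_k+\varepsilon y)$ converge weakly in $H^1_{loc}$ to some $\Psi_k\in\mathcal C_{d_k}$.*

*(b) If each $\Psi_k$ is a vortex, and $X_k$ is shifted to its zero, then $\limsup S(w,X)\le CD$.*

*(c) If $D=0$, each $\Psi_k$ is a vortex.*

*Proof. Outer region.* By (Q2), the energy is bounded on $\Omega_r=\Omega\setminus\bigcup B(a_k,r)$. So $w$ has a unimodular weak limit there, and $\mathbf j/f\rightharpoonup\mathbf j_*+\nabla\chi$ with $\chi$ single-valued. The normal component of $\mathbf j_*$ on the small circles is bounded and has zero mean. Integration by parts then gives $|\int_{\Omega_r}\mathbf j_*\cdot\nabla\chi|\le Cr\|\nabla\chi\|_{L^2(\Omega_r)}$. Expanding $|\mathbf j/f|^2$ about $\mathbf j_*$,

$$
\int_{\Omega_r}e\ge N\pi\ln\tfrac1r+W+\int_{\Omega_r}\Big[\tfrac12|\nabla f|^2+\frac{(1-\rho)^2}{4\varepsilon^2}+\tfrac14\Big|\frac{\mathbf j}f-\mathbf j_*\Big|^2\Big]-Cr^2-o(1). \tag{9}
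$$

*Centres.* Choose a circle about $a_k$ on which $\oint e$ is bounded and the degree is $d_k$. Continue $w$ outside it with the same angular phase, and with $f=1$ beyond a layer of width $\varepsilon$. By (9) and (Q2), the energy on a larger fixed disc is at most $\pi|\ln\varepsilon|+C$. By approximation we may take $w$ smooth.

Let $F=\int[\frac12|\nabla f|^2+(1-\rho)^2/4\varepsilon^2]$ on that disc. The coarea formula gives $\int_0^1(1-t^2)\ell(t)\,dt\le C\varepsilon F$. Integrate the bound in (Q3) against $2t\,dt$ and apply Jensen's inequality to $\ln\ell(t)$. This gives

$$
F-\pi\ln F+\pi\int_0^12t\int_{\ell(t)}^r\big(N_t(s)-1\big)\frac{ds}s\,dt\le C .
$$

Since $N_t\ge1$, it follows that $F\le C$. Moreover, for some $t\in(\frac12,\frac34)$, both $\ell(t)/\varepsilon$ and the inner integral are bounded. Monotonicity of $N_t$ then gives $N_t(C\varepsilon)=1$.

Thus discs of total radius $C\varepsilon$ cover $\{f\le\frac12\}$, and exactly one of them has nonzero degree. Let $X_k$ be its centre. The estimate for $J$ follows from (Q3).

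*Annuli.* Let $R$ be large. Consider a circle $|x-X_k|=s\in(R\varepsilon,r)$ that misses these discs. On it $f>\frac12$ and $\oint\mathbf j\cdot\mathbf e_\theta/\rho=2\pi d_k$. Expanding about $\mathbf p=d_k\mathbf e_\theta/s$ and using Young's inequality,

$$
\oint e\ge\frac\pi s-\frac{C\varepsilon^2}{s^3}+\oint\Big[\tfrac12|\nabla f|^2+\frac{(1-\rho)^2}{8\varepsilon^2}+\tfrac14\Big|\frac{\mathbf j}f-\mathbf p\Big|^2\Big].
$$

On the remaining circles the same bound holds with error $C/s$. Their radii have measure at most $C\varepsilon$. Integrating over $s$ and adding (9), we obtain

$$
\sum_k\Big[\int_{B(X_k,R\varepsilon)}e-\pi\ln R-\gamma\Big]+\frac{S_{\rm out}}C\le D+\frac CR+Cr^2+o(1), \tag{10}
$$

where $S_{\rm out}$ is the part of $S$ outside the discs $B(X_k,R\varepsilon)$. Taking $R$ fixed proves (a).

*Cores.* Any $\Psi\in\mathcal C_d$ satisfies $\mathbf j(\Psi(R\,\cdot))\to d\mathbf e_\theta/r$ in $L^1(B_1)$ as $R\to\infty$. By (Q2), its energy on $B_R$ is at least $\pi\ln R+\gamma-o(1)$.

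The rescaled core energy in (10) equals the energy of $\Psi_k$ plus $\frac12\int_{B_R}|\nabla(w-\Psi_k)|^2+o(1)$. When $\Psi_k$ is a centred vortex, this last integral equals the core part of $S$ up to $o(1)$, because $|\nabla w|^2=|\nabla f|^2+|\mathbf j/f|^2$. Letting $R\to\infty$ and $r\to0$ gives $D\ge0$ and (b).

If $D=0$, each $\Psi_k$ attains the lower bound for $\mathcal C_{d_k}$. It is therefore minimal under compactly supported variations, and (Q4) gives (c). ∎

The next lemma identifies the core without assuming $D=0$.

**Lemma 2.** *Let $\Psi(\sigma)$, $\sigma\in\mathbb R$, be bounded in $\mathcal C_d$, continuous into $L^2_{loc}$, and solve $2i\Psi_\sigma=-\Delta\Psi+(|\Psi|^2-1)\Psi$. If $f=|\Psi|$ is independent of $\sigma$, then $\Psi$ is a stationary vortex.*

*Proof.* The potential $U=f^2-1$ lies in $L^p$ for $2\le p<\infty$, and $\nabla\Psi\in L^2+(L^4\cap\dot H^1)$. Hence $\nabla(U\Psi)$ is bounded in $L^2+L^{4/3}$. Duhamel's formula and the Strichartz estimate give $\nabla\Psi(\sigma)\in L^4$ for almost every $\sigma$. So $f$ is continuous and tends to 1 at infinity.

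The continuity equation gives $\operatorname{div}\mathbf j=0$. On $O=\{f>0\}$ this is a locally uniformly elliptic equation for the phase. By De Giorgi's theorem the phase is locally equicontinuous. Consequently $\Psi(\sigma)=e^{i\chi(\sigma)}\Psi(0)$ with $\chi$ real and continuous on $O\times\mathbb R$.

Now $f^2\nabla\chi=\mathbf j(\sigma)-\mathbf j(0)$ is divergence-free, and $f\nabla\chi\in L^2$. Test it with $\arctan\chi$ times two cutoffs: one rising from 0 to 1 on $\delta<f<2\delta$, and a logarithmic cutoff $\eta$ at infinity. The errors are bounded by $C\int_{\delta<f<2\delta}|f\nabla\chi||\nabla f|$ and $C\|\nabla\eta\|_{L^2}$, and both tend to zero. Thus $\nabla\chi=0$.

On each component of $O$, the equation now forces $\chi=-\lambda\sigma/2$ and $(-\Delta+U)\Psi(0)=\lambda\Psi(0)$, for a constant $\lambda$. On the unbounded component $\lambda=0$, since $U$ and $\nabla\Psi$ vanish at infinity in the mean.

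The long-time average of $\Psi$ solves $(-\Delta+U)u=0$ in the plane and vanishes on every component with $\lambda\ne0$. Unique continuation excludes such components. So $\Psi$ is stationary, and (Q4) applies. ∎

### 3.3 Contributions to the vortex velocity

**Setup.** Before the gauge change, the linear part of the model is a Schrödinger operator with a dissipative Robin condition. Solutions therefore exist locally in $H^2$. The Brezis–Gallouet inequality [19] continues them while the $H^1$ norms remain bounded.

Choose disjoint discs $B(z_k^0,4r_0)\subset\Omega$. Let $\chi_k$ be a cutoff equal to 1 on $B(z_k^0,r_0)$ and supported in $B(z_k^0,2r_0)$. Define

$$
Z_k=\frac1{\pi d_k}\int x\chi_kJ,\qquad D_\varepsilon=E-W_\varepsilon(Z).
$$

We work until either $D_\varepsilon$ reaches a small constant $\delta$, or $J$ is at distance $r_0/4$ from $\pi\sum d_k\delta_{z_k^0}$. Apply (Q1) and Lemma 1 along arbitrary sequences of such times. Uniformly in time, $J-\pi\sum d_k\delta_{Z_k}\to0$ and $D_\varepsilon\ge-o(1)$, and there are centres $X^0(t)$ with

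$$
S(w,X^0)\le\eta^2,\qquad |X^0-Z|\le C\varepsilon|\ln\varepsilon|. \tag{11}
$$

Here $\eta$ can be made as small as we wish by decreasing $\delta$.

**Reservoir bounds.** Equation (1) preserves $0<n\le1/(1-b)$. It also gives

$$
\tau H_t=-\frac{(n-1)^2}{n}-b(n-1)(\rho-1)\le-\tfrac12H+C(\rho-1)^2 .
$$

Hence $\int H\le C\varepsilon^2$ and $\|n-1\|\le C\varepsilon$.

Put $\mu=2\sqrt n$. Then $\tau\mu_t=2/\mu-c\mu/2$, and factorizing the right side shows that

$$
|\mu-2c^{-1/2}|\le C\tau|\mu_t|. \tag{12}
$$

Set $\omega^2=2/\mu^2+c/2$, $g=\omega\nabla\mu$ and $\tilde g=(b\mu f/\omega)\nabla f$. The factor $b\mu f/\omega$ is bounded, and $\omega$ is bounded below. Differentiating the equation for $\mu$,

$$
\tfrac\tau2\partial_t|\nabla\mu|^2=-|g|^2-g\cdot\tilde g .
$$

Thus $\|\nabla\mu\|\le C$, and on every time interval $I$,

$$
\int_I\!\int g\cdot\tilde g=-\int_I\|g\|^2+O(\tau),\qquad \int_I\|g\|^2\le\int_I\|\tilde g\|^2+O(\tau). \tag{13}
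$$

The friction enters through the exact identity

$$
b(\rho-1)\nabla n=-\nabla H-\tau\mu_t\nabla\mu. \tag{14}
$$

**Vorticity.** Insert (1) into $J_t=\operatorname{curl}\langle iw_t,\nabla w\rangle$, integrate by parts and use (14). For $\varphi\in C_c^\infty(\Omega)$,

$$
\frac d{dt}\int\varphi J=\kappa\int x\cdot\nabla\varphi\,J-\frac12\int\nabla\nabla^\perp\varphi:\langle\nabla w\otimes\nabla w\rangle-\frac\nu2\int\mu_t\nabla^\perp\varphi\cdot\nabla\mu+o(1). \tag{15}
$$

The three terms are outflow, induced flow and drag. The remainder is

$$
\tfrac{\kappa^2}2\int(\rho-1)\,x\cdot\nabla^\perp\varphi-\tfrac\Lambda2\int(n-1)\,\mathbf j\cdot\nabla^\perp\varphi=O(\varepsilon|\ln\varepsilon|^{1/2}).
$$

Taking $\varphi=x_l\chi_k$ gives $|\dot Z|\le C(1+\|\mu_t\|)$.

**Energy.** Define

$$
e_R=\tfrac h2\big[(n-1)(\rho-1)+H/b\big],\qquad \mathcal E=E+\int\big[e_R+\tfrac12\kappa^2|x|^2(\rho-1)\big].
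$$

Since $h\varepsilon^2\to0$, we have $\int e_R=o(1)$ and $\mathcal E=E+o(1)$. Pointwise, $e_R\ge-Ch(\rho-1)^2$. Direct differentiation gives

$$
\dot{\mathcal E}=-\nu\|\mu_t\|^2-\kappa\int\langle G,x\cdot\nabla w\rangle+\tfrac\Lambda2\int\langle G,(n-1)w\rangle .
$$

In the middle term, the Laplacian contributes $-\frac\kappa2\oint|\partial_\theta w|^2$ by Rellich's identity. By (14), the reservoir contributes $-\kappa\oint e_R+2\kappa\int e_R-\kappa\nu\int\mu_t\,x\cdot\nabla\mu$. Integrating the remaining potential terms by parts, we find

$$
\dot{\mathcal E}\le-\nu\|\mu_t\|^2-\kappa\nu\int\mu_t\,x\cdot\nabla\mu-\kappa\oint\Big[\tfrac12|\partial_\theta w|^2+\frac{(1-\rho)^2}{8\varepsilon^2}\Big]+\frac{\kappa}{2\varepsilon^2}\|1-\rho\|^2+\frac\Lambda2\mathcal G+o(1), \tag{16}
$$

$$
\mathcal G=\int\Big[(n-1)\Big(|\nabla w|^2+\frac{\rho(\rho-1)}{\varepsilon^2}\Big)+\frac{g\cdot\tilde g}{2b}\Big].
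$$

By (11), $|\nabla w|^2$ is at most $C\sum_k(|x-X_k^0|+\varepsilon)^{-2}$ plus a function bounded in $L^1$. Together with $\|n-1\|\le C\varepsilon$ and (13), this gives $\int_I\mathcal G\le C|I|+o(1)$.

It follows that $\int\|\mu_t\|^2dt\le C$, that $|Z(t)-Z(0)|\le C\sqrt t$, and that $D_\varepsilon\le C\sqrt t+o(1)$. Neither stopping condition is therefore reached before some fixed time $T_0>0$.

Along a subsequence, $Z\to z$ uniformly, with $z\in H^1(0,T_0)$. Since $\mathcal E-Ct$ is non-increasing up to $o(1)$, Helly's theorem also gives $D_\varepsilon\to D\in[0,\delta]$ almost everywhere. It remains to show that $D=0$ and that $z$ solves (3).

### 3.4 Reservoir drag

**Tracking the cores.** Let $\mu_X=2c(\rho_X)^{-1/2}$, $\mu_0=2c(\rho_0)^{-1/2}$ and $M=\frac12\int_{\mathbb R^2}|\nabla\mu_0|^2$. Then (4) reads $\alpha=\nu M/2\pi$.

The tangent vectors $T_{kl}=\partial\mu_X/\partial X_{kl}$ have Gram matrix $M\,\mathrm{Id}+o(1)$. Their $X$-derivatives have norm at most $C/\varepsilon$. The family $\{\mu_X\}$ therefore has a smooth nearest-point projection within a fixed small multiple of $\varepsilon$ in $L^2$.

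Divide $[0,T_0]$ into windows of length $\ell\simeq\varepsilon K^{1/2}$. By (2), $\varepsilon|\ln\varepsilon|\ll\ell\ll1$. Call a window *good* if the mean of $\|\mu_t\|^2$ over it is at most $K^{1/4}$. The other windows have total length $O(K^{-1/4})$.

For $t$ in a good window, let $t'$ be the nearest time in that window at which $\|\mu_t\|\le\eta K$. By (11) and (12), $\|\mu(t')-\mu_{X^0(t')}\|\le C\eta\varepsilon$. In addition,

$$
\Big|\int_{t'}^t\|\mu_t\|\Big|\le\frac{K^{1/4}\ell}{\eta K}=o(\varepsilon),\qquad |t-t'|=o(\varepsilon).
$$

So the projection $X(t)$ of $\mu(t)$ exists throughout the window. Differentiating the condition $\int(\mu-\mu_X)T_{kl}=0$ gives

$$
\int\mu_tT_{kl}=\int T_{kl}\,\partial_t\mu_X-\int(\mu-\mu_X)\,\partial_tT_{kl}. \tag{17}
$$

Hence $|\dot X|\le C\|\mu_t\|$. Comparing with the time $t'$ and using (11), we obtain $|X-Z|=o(\ell)$ throughout every good window.

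**Shape of the cores.** Let $\mathcal T$ consist of the times in good windows, at least $\ell$ from $0$ and $T_0$, at which the Hardy–Littlewood maximal function of $\|\mu_t\|^2$ is at most $K$. The complement of $\mathcal T$ has measure $o(1)$.

Take any $t_\varepsilon\in\mathcal T$ and rescale by $y=(x-X_k(t_\varepsilon))/\varepsilon$ and $\sigma=(t-t_\varepsilon)/\varepsilon^2$. By (1), (2) and (11), a subsequence of $w$ converges in $C_\sigma L^2_{loc}$ to a solution $\Psi$ of the equation in Lemma 2.

On bounded $\sigma$-intervals, the squared $L^2(dy\,d\sigma)$ norms of $\tau\mu_t$ and $\mu_\sigma$ are $O(1/K)$ and $O(\varepsilon^2K)$. Both tend to zero, so (12) shows that $|\Psi|$ is independent of $\sigma$. With $\eta$ small, (11) then keeps the rescaled centres $X_k^0$ bounded, and $\Psi$ is bounded in $\mathcal C_{d_k}$.

By Lemma 2, $\Psi$ is a vortex, with its zero within $C\eta$ of $y=0$. The orthogonality condition defining $X$ places that zero exactly at $y=0$. Lemma 1(b) and (12) now give, uniformly on $\mathcal T$,

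$$
S(w,X)\le CD_\varepsilon+o(1),\qquad \|\mu-2c^{-1/2}\|=o(\varepsilon). \tag{18}
$$

On the core scale, $f$ and $\mu$ converge locally to their vortex profiles. The fields $\nabla f$, $\mathbf j/f$ and $\nabla\mu$ converge weakly.

Times outside $\mathcal T$ contribute $o(1)$ to the integral of (15), and at most $o(1)$ to the integral of the right side of (16). This follows from the Cauchy–Schwarz inequality, since $\|\mu_t\|$ and $\|g\|$ are bounded in $L^2(0,T_0)$.

**The reservoir gradient.** Let $g_X$ be the sum of the rescaled profiles of $g$, centred at the $X_k$. In the vortex profile, $\tilde g=-g$. Using norms in $L^2((I\cap\mathcal T)\times\Omega)$, weak convergence and (13) give

$$
\|g-g_X\|^2=\|g\|^2-\|g_X\|^2+o(1)\le\|\tilde g\|^2-\|g_X\|^2+o(1)=\|\tilde g+g_X\|^2+o(1).
$$

The last norm is at most $C\|\nabla(f-f_X)\|+o(1)$. Dividing by $\omega$ and using (18),

$$
\limsup\int_{I\cap\mathcal T}\|\nabla(\mu-\mu_X)\|^2\le C\int_ID. \tag{19}
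$$

**The force.** On $\mathcal T$, decompose $\mu_t=\sum V_{kl}T_{kl}+\mu^\perp$ orthogonally, and set $V=0$ elsewhere. Then

$$
\|\mu_t\|^2=(M+o(1))\sum|V_k|^2+\|\mu^\perp\|^2 .
$$

For any smooth vector field $A$, we have $A\cdot\nabla\mu_X=-\sum A_l(X_k)T_{kl}+o(1)$ in $L^2$. Also, $\nabla(\mu-\mu_X)$ tends weakly to zero on the core scale. Therefore

$$
\int\mu_tA\cdot\nabla\mu=-M\sum_kA(X_k)\cdot V_k+\int\mu^\perp A\cdot\nabla(\mu-\mu_X)+o(1)\|\mu_t\|. \tag{20}
$$

By (17), $V-\dot X=o(1)\|\mu_t\|$ on $\mathcal T$. Sum $\int\dot X$ over the good windows and use $|X-Z|=o(\ell)$. Since $\dot Z$ is bounded in $L^2$, the other windows contribute $o(1)$. Thus $V\rightharpoonup\dot z$ in $L^2(0,T_0)$.

Let $Q(t)$ be the Lebesgue density of a weak limit of the measures $\mathbf 1_{\mathcal T}\|\mu^\perp\|^2dt$.

**Limit of the vorticity balance.** The mass equation is

$$
\rho_t+\kappa x\cdot\nabla\rho+\operatorname{div}\mathbf j=\Lambda(n-1)\rho .
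$$

It shows that the space-time weak limit of $\mathbf j$ is divergence-free and has zero normal flux. The curl of this limit is known, so it equals $\mathbf j_*(\cdot\,;z)$.

In the stress term of (15), the terms linear in $\mathbf j/f-\mathbf j_*$ therefore disappear. The quadratic terms are $O(D)$ by (18). Using (Q5), (19), (20) and Lebesgue differentiation, we obtain for almost every $t$

$$
\dot z_k+\alpha d_k\dot z_k^\perp=\kappa z_k+v_k+r_k,\qquad |r|\le C\big(D+\sqrt{QD}\big). \tag{21}
$$

**Limit of the energy balance.** Three terms of (16) remain to be evaluated.

*Potential energy.* By (18) and (Q4), $\varepsilon^{-2}\|1-\rho\|^2=2\pi N+O(D_\varepsilon)+o(1)$ on $\mathcal T$. The cross term vanishes by weak convergence.

*Gain.* Expand $\mathcal G$ about the vortex profiles, and write $n_0=1/c(\rho_0)$. The linear terms vanish by weak convergence. The quadratic terms are bounded by $CS+o(1)$, because $n$ is bounded and $|n-1|\le C|\rho-1|+C\tau|\mu_t|$. For the term $g\cdot\tilde g$, use the first identity in (13) and lower semicontinuity. The profile contribution of each vortex $\Psi$ is

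$$
\int\big\langle(n_0-1)\Psi,\,-\Delta\Psi+(\rho_0-1)\Psi\big\rangle=0 .
$$

Hence $\limsup\int_I\mathcal G\le C\int_ID$.

*Boundary.* Suppose $\kappa>0$. By (16), the boundary energy is bounded in $L^1(0,T_0)$. For smooth $\beta$ vanishing near the vortices, Stokes' theorem gives

$$
\oint\beta\,\mathbf j\cdot\mathbf e_\theta=\int(2\beta J+\nabla^\perp\beta\cdot\mathbf j).
$$

Along any sequence of times with bounded boundary energy, the boundary term and the last term converge to those of the unimodular outer limit, whose Jacobian is zero. The bounded quantity $\int\beta J$ therefore tends to zero in $L^1(0,T_0)$. So $\mathbf j\cdot\mathbf e_\theta$ converges to $\mathbf j_*\cdot\mathbf e_\theta$ in distributions on the boundary. The inequality $\frac12|\partial_\theta w|^2\ge\beta\,\mathbf j\cdot\mathbf e_\theta-\frac12\beta^2\rho$ now yields

$$
\liminf\int_I\oint|\partial_\theta w|^2\ge\int_I\oint|\mathbf j_*|^2 .
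$$

Insert these limits and (20) into (16), and apply Young's inequality to the $\mu^\perp$ term. For every $t$,

$$
\limsup D_\varepsilon(t)+W(z(t))-W(z^0)\le\int_0^t\big[\mathcal P-\tfrac\nu2Q+CD\big], \tag{22}
$$

where

$$
\mathcal P=-2\pi\alpha\sum\dot z_k\cdot(\dot z_k-\kappa z_k)+\kappa\Big(\pi N-\tfrac12\oint|\mathbf j_*|^2\Big).
$$

**Closing the estimate.** On $\partial\Omega$, $\mathbf j_*\cdot\mathbf e_\theta$ is the sum of the Poisson kernels of the $z_k$, weighted by $d_k$. The explicit formula for $W$ then gives

$$
\nabla_kW=2\pi d_kv_k^\perp,\qquad \sum z_k\cdot\nabla_kW=\pi N-\tfrac12\oint|\mathbf j_*|^2 .
$$

Together with (21), these identities imply

$$
\dot W=\mathcal P-2\pi\sum d_k\,r_k^\perp\cdot(\dot z_k-\kappa z_k).
$$

Since $|\dot z|\le C(1+|r|)$, the last sum is bounded by $C(D+\sqrt{QD}+QD)$. Choose $\delta$ small enough that this is at most $\frac\nu2Q+CD$. Then (22) becomes

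$$
\limsup D_\varepsilon(t)\le C\int_0^tD .
$$

Gronwall's inequality gives $D=0$, and hence $r=0$. Thus $z$ solves (3), and uniqueness for (3) removes the need for subsequences.

The solution is well prepared at $T_0$. The reservoir bounds do not deteriorate on restarting, and $T_0$ depends only on these bounds, on $r_0$ and on the fixed parameters. Finitely many repetitions therefore cover $[0,T]$. This proves Theorem 1. ∎

### 3.5 Effect of confinement on the pair lifetime

**Proposition 3.** *Fix $\kappa$ and $z(0)\neq z_*$ in (6), and let $0<\alpha\le1$. For a sealed trap, $\kappa=0$,*

$$
\frac{(1+\alpha^2)\,\mathcal R(z(0))^2}{4\alpha}\le T_p\le\frac C\alpha .
$$

*For any $\kappa>0$, the lifetime $T_p$ is bounded uniformly in $\alpha$.*

*Proof.* For $\kappa=0$, equation (6) gives

$$
\frac{d\mathcal R^2}{dt}=-\frac{\alpha|\nabla\mathcal R|^2}{1+\alpha^2}.
$$

Since $|\nabla\mathcal R|=|2i\cos^3\phi-2z\sin^3\phi|\le2$, the lower bound follows.

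The point $z_*$ does not depend on $\alpha$. By (7), the orbit stays away from it, uniformly in $\alpha$. The concavity estimate used for Theorem 2 then gives $\dot\Phi\ge\alpha e^{2\Phi}/C$ when $\kappa=0$, and $\dot\Phi\ge\kappa e^{\Phi}/C$ when $\kappa>0$. Integration gives both upper bounds. ∎

Sealing the trap therefore lengthens the life of a weakly damped pair by a factor of order $1/\alpha$. Weak friction alone does not produce long-lived pairs if the edge leaks.

## 4. Conclusion

The balance of outflow and drag proposed in [3] follows, in the limit (2), from the condensate and reservoir equations themselves. The drag arises because the reservoir excess in a vortex core lags behind the moving core. Its coefficient is given by (4). For mirror-symmetric pairs, two separatrices divide recombination from escape, and for strong outflow far above threshold the crossover is (8).

Theorem 1 assumes formed cores and an idealized edge. It follows the vortices to any time before a collision or exit, but does not describe the annihilation event itself. The scaling also requires $g_R\gg g_C$ and excludes the strong core outflows of [5, 6], so the comparison with the simulations of [3] is qualitative. We have not treated a reservoir whose relaxation time is comparable to the passage time of a core.
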